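\documentclass[a4paper,twocolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact crossover exponent for Barkhausen avalanches in films of finite thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how avalanches in the single-interface model of Barkhausen noise pass from two- to three-dimensional behavior as the aspect ratio $A=L_y/L_x$ grows. Simulations have suggested a crossover variable $L_x^{-\phi}/A$ with $\phi=0.95(3)$. We find $\phi=2/3$: the crossover thickness is of order $(L_x/\eta)^{1/3}$, where $\eta$ is the demagnetizing coefficient. Three results are proved without scaling assumptions. (i) The largest of $J$ avalanches grows as $\sqrt{\ln J}$, with an amplitude that crosses over at this thickness. (ii) When the field acts on one site, the avalanches span the film below the sharp threshold $L_y=(128L_x/\pi\eta)^{1/3}$. (iii) Uniformly driven runs of polynomial length require $\phi\le4/5$. Assuming standard depinning scaling, the same variable governs the size exponent $\tau$, and we give the crossover function of its effective value in closed form.
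\end{abstract}
\maketitle

\section{INTRODUCTION}

A soft ferromagnet does not follow a slowly rising field smoothly. Its domain walls are caught by defects and then jump, and each jump induces a pulse in a pickup coil~\cite{bark}. The sizes $s$ of these avalanches follow $P(s)\sim s^{-\tau}$ up to a cutoff $s_0$, and $\tau$ is used to sort materials into universality classes~\cite{dz}. The exponents also depend on geometry: in series of films they change once the thickness drops below about 100 nm~\cite{bohn}. A theory should therefore say how thin a sample must be to count as two-dimensional.

The simplest setting for this question is the model of Urbach, Madison and Markert~\cite{umm}, an elastic wall subject to random pinning and a uniform demagnetizing field. De Queiroz~\cite{dq} simulated it on cross sections $L_x\times L_y$. He found that $\tau$ moves from $1.06(1)$ for a monolayer to $1.275(15)$ for a square section, and he collapsed the fitted exponents against $L_x^{-\phi}/A$, with $A=L_y/L_x$ and $\phi=0.95(3)$. This puts the crossover at a thickness $L_x^{1-\phi}$, almost independent of the width. We know of no later determination of $\phi$.

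Thickness crossovers have also been studied numerically in random-field Ising systems~\cite{ru,spas,tadic}, and the crossover from line tension to dipolar forces in Ref.~\cite{ldz}. The closest analytical work concerns the cutoff, which in the present model grows with the sample~\cite{nar,bah}. Durin and Zapperi~\cite{dz} explained this by balancing elastic and demagnetizing forces. Their argument is heuristic and treats a wall of fixed dimension.

In this work we keep the variable of Ref.~\cite{dq}, and define $\phi$ through the thickness $L_x^{1-\phi}$ below which the large avalanches cease to be bulk-like. We find that the crossover is controlled by
\begin{equation}
X=\frac{(L_x/\eta)^{1/3}}{L_y}=\eta^{-1/3}\,\frac{L_x^{-2/3}}{A}\,,
\label{X}
\end{equation}
where $\eta$ is the demagnetizing coefficient, so that $\phi=2/3$. Section~\ref{tail} proves this for the largest avalanches of the model. Section~\ref{local} proves it, with the exact amplitude, for local driving. Section~\ref{runs} proves $\phi\le4/5$ for uniformly driven runs of polynomial length. Section~\ref{scal}, which treats $\tau$ itself, is the only one that relies on scaling assumptions.

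\section{Model and analytical method}
\label{model}

The wall has an integer height $h_i$ above each of $N=L_xL_y$ sites $i=(x,y)$, with $1\le y\le L_y\le L_x$. Boundaries are periodic along $x$, which we center at 0, and free along $y$. Write $(\Delta h)_i=\sum_{j\sim i}(h_j-h_i)$, summed over nearest neighbors. With unit elastic constant, the stress at $i$ is
\begin{equation}
\sigma_i=(\Delta h)_i+H_e,\qquad H_e=H-\kappa\sum_jh_j,
\end{equation}
where $\kappa=\eta/N$ and $0<\eta\le1$. The pinning strengths $p(i,z)$ are independent centered Gaussians of variance $R^2$. In each sweep, every site with $\sigma_i\ge p(i,h_i)$ advances by one step (a flip). When no site can advance, $H$ is raised until one can. We start from a pinned flat wall. An avalanche has a starting field $F=H_e$, displacements $n_i\ge0$ and size $s=\sum_in_i$.

Let $V(r)=r\min(r,L_y)$, which is the order of the number of sites within a distance $r$. Define $\xi$ by
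\begin{equation}
\kappa\,\xi^2V(\xi)=1,\quad\text{i.e.}\quad
\xi=\Big(\frac N\eta\Big)^{1/4}\max(1,X^{1/4}).
\label{xi}
\end{equation}
For $X\ge1$ this is $\xi=XL_y$. We assume $\eta L_x^2\ge6^4$, so that $1\le\xi\le L_x/6$.

Our first tool is an energy inequality. Put $\mathsf K=-\Delta+\kappa\mathbf 1\mathbf 1^{T}$ and
\begin{equation}
Q(n)=\langle n,\mathsf Kn\rangle={\cal D}(n)+\kappa\Big(\sum_in_i\Big)^2,
\end{equation}
where ${\cal D}(n)=\sum_{\langle ij\rangle}(n_i-n_j)^2$. An avalanche starts from stresses $\sigma_i\le p_i\equiv p(i,h_i)$. After a partial displacement $n'$ the stresses are $\sigma-\mathsf Kn'$. If the next sweep advances the set $B$, then $Q$ grows by $2\langle1_B,\mathsf Kn'\rangle+Q(1_B)$. Here $Q(1_B)\le5|B|$, and $(\mathsf Kn')_i\le p_i-p(i,h_i+n'_i)$ on $B$. Summing over sweeps,
\begin{equation}
Q(n)\le2\sum_ip_in_i-2\sum_{\rm flips}p+5s .
\label{energy}
\end{equation}
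If all pinning strengths met so far obey $|p|\le U$, it follows that
\begin{equation}
Q(n)\le(4U+5)s,\qquad\kappa s\le4U+5 .
\label{crude}
\end{equation}
These bounds also hold for unfinished avalanches.

The same assumption bounds the shape of the wall. Averaging $\sigma_i\le U$ over a pinned wall gives $H_e\le U$. Just after a flip at $i$ we therefore have $(\Delta h)_i\ge-2U-4$, and $(\Delta h)_i$ cannot decrease until the next flip at $i$. Since $\Delta h$ sums to zero, $|(\Delta h)_i|\le N(2U+4)$. Hence
\begin{equation}
|F|\le U+N(2U+4),\quad\max h-\min h\le C_N(U+1),
\label{shape}
\end{equation}
where $C_N$ depends only on the lattice.

Our second tool is a film version of Nash's inequality~\cite{nash}. For $n\ge0$ and $0<r\le L_x$,
\begin{equation}
\|n\|^2\equiv\sum_in_i^2\le\frac{5s^2}{V(r)}+r^2{\cal D}(n).
\label{nash}
\end{equation}
To prove it, expand $n$ in eigenmodes of $-\Delta$. The eigenvalues are
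\[
4\sin^2\frac{\pi k}{L_x}+4\sin^2\frac{\pi l}{2L_y}\ge\frac{16k^2}{L_x^2}+\frac{4l^2}{L_y^2},
\]
with $|k|\le L_x/2$ and $0\le l<L_y$. At most $(1+L_x/2r)(1+L_y/2r)\le9N/4V(r)$ of them lie below $r^{-2}$. Each such mode contributes at most $2s^2/N$ to $\|n\|^2$. The other modes contribute at most $r^2{\cal D}(n)$ in total.

Setting $r=\xi$ in Eq.~(\ref{nash}) gives
\begin{equation}
\|n\|^2\le5\xi^2Q(n).
\label{nash2}
\end{equation}

\section{Cutoff of avalanche distributions and dimensional crossover}
\label{tail}

The cutoff is usually fitted by $\exp[-(s/s_0)^\delta]$, with $\delta=1$, $\delta=2$ or a free $\delta$~\cite{dq}. Such a tail corresponds to a growth $s_0(\ln J)^{1/\delta}$ of the largest of $J$ avalanches. We determine this growth directly.

\emph{Result 1. Fix the sample, and let $s_{\max}(J)$ be the largest size among the first $J$ avalanches. With probability one, for all large $J$,}
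\begin{equation}
\frac1{40}\le\frac{s_{\max}(J)}{s_G\sqrt{\ln J}}\le9,
\label{res1}
\end{equation}
\emph{where}
\begin{equation}
s_G=\frac{R\,\xi}{\sqrt\kappa}=R\Big(\frac N\eta\Big)^{3/4}\max(1,X^{1/4}).
\end{equation}
\emph{The effective area $s^2/\|n\|^2$ of the largest avalanche lies between two positive absolute constants times $V(\xi)$.}

In this sense the far tail is Gaussian. Up to absolute constants, its width depends only on the area $N$ when $X\le1$, and it exceeds that bulk value by $X^{1/4}$ when $X\ge1$.

Throughout the proof, $O(\cdot)$ and $o(\cdot)$ refer to $J\to\infty$ at fixed $N$. Set $U=2R\sqrt{\ln J}$. Almost surely, for large $J$, all $|p(i,z)|$ with $z\le J\ln J$ are at most $U$. By Eq.~(\ref{crude}), the first $J$ avalanches stay below this height. By Eqs.~(\ref{crude}) and (\ref{shape}), their sizes and the spread of the wall are $O(\sqrt{\ln J})$. Each avalanche contains a flip, so the whole wall passes the height $J/2N$.

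We obtain the lower bound from the release of a strongly pinned patch. Define
\[
\psi=\tfrac14\max\{0,\,4\xi^2-x^2-(y-\tfrac12)^2\},\quad\Omega=\{\psi>0\}.
\]
The set $\Omega$ is connected and is not the whole lattice. On it $-\Delta\psi\le1$. This includes the surfaces, since the missing neighbor would have an equal value at $y=1$ and a smaller one at $y=L_y$. Counting sites gives $|\Omega|\le13V(\xi)$. Also $\psi\ge\xi^2/2$ on the sites with $|x|\le\xi$ and $y\le\xi+\frac12$, of which there are at least $\frac23V(\xi)$. Thus $\sum_i\psi_i\ge1/3\kappa$.

Put $P=R\sqrt{\ln J/|\Omega|}$, $m=\sqrt P$ and $H^*=P|\Omega|/N$. Rounding down a solution of the corresponding Poisson equation gives an integer profile $b$, of spread $O(P)$, with
\begin{equation}
\big|(\Delta b)_i-P\,1_\Omega(i)+H^*\big|\le4 .
\label{profile}
\end{equation}
Let $\bar p_i=P$ on $\Omega$ and $\bar p_i=m$ elsewhere. Divide the heights below $J/2N$ into slabs of thickness about $P^2$, and place a copy of $b$ in the middle of each. Call a slab good if $p(i,b_i)\in[\bar p_i-1,\bar p_i]$ for every $i$, while all its other strengths obey $|p|\le m$. This has probability
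\[
\exp\big[-|\Omega|P^2/2R^2-O(P)\big]=J^{-1/2+o(1)} .
\]
There are $J^{1-o(1)}$ independent slabs. By the Borel--Cantelli lemma, a good one exists for all large $J$.

In a good slab, consider the avalanche during which some site first advances from its height $b_i$. Sizes and spreads are $O(P)$, so this avalanche takes place inside the slab. It starts from $h\le b$, with $\sigma_i\le\bar p_i$. Summing over sites,
\[
F\le H^*+m-m|\Omega|/N .
\]
At that first advance $(\Delta h)_i\le(\Delta b)_i$. By Eq.~(\ref{profile}), the advance requires $F\ge H^*-5$ if $i\in\Omega$, and $F\ge H^*+m-5$ otherwise. The second case is impossible for large $m$, so $i\in\Omega$.

The nonnegative numbers $\bar p_j-\sigma_j$ then sum to at most $N(m+5)=o(P)$. Hence, at the start of the avalanche, every site of $\Omega$ has stress $P-o(P)$ and must sit at its height $b_j$.

Suppose that $\kappa s<P/10$, and let $B$ be the nonempty set of sites of $\Omega$ that move. These sites end on strengths at most $m$. Their final stability gives $-(\Delta n)_i\ge4P/5$, and so $n_i\ge P/5$. A site $j\in\Omega\setminus B$ adjacent to $B$ would then have $(\Delta n)_j\ge P/5$, whereas its own stability requires $(\Delta n)_j<P/10+o(P)$. Therefore $B=\Omega$.

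The maximum principle now gives $n\ge(4P/5)\psi$, whence $\kappa s\ge4P/15$. This is a contradiction, so
\[
s\ge\frac P{10\kappa}\ge\frac{s_G\sqrt{\ln J}}{10\sqrt{13}}\,,
\]
which proves the lower bound.

For the upper bound we estimate the two disorder sums in Eq.~(\ref{energy}). There are $J^{1+o(1)}$ height vectors below $J\ln J$ with spread $O(\sqrt{\ln J})$. For each of them, $\sum_ip_i^2>3R^2\ln J$ has probability $J^{-3/2+o(1)}$. The Borel--Cantelli lemma along $J=2^k$ shows that $\|p\|\le2R\sqrt{\ln J}$ for all of them, once $J$ is large.

Next, there are $J^{2+o(1)}$ runs of consecutive heights in a single column. The sum of $-p$ over a run of length $l$ exceeds $3R\sqrt{l\ln J}$ with probability at most $J^{-9/2}$. So eventually
\[
-\sum_{\rm flips}p\le3R\sqrt{Ns\ln J}=o(\ln J).
\]
For the largest avalanche, $Q\ge\kappa s^2$ is at least of order $\ln J$, by the lower bound. Equation~(\ref{energy}) thus gives
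\begin{equation}
\kappa s^2\le Q(n)\le[4+o(1)]\,R\sqrt{\ln J}\;\|n\| .
\label{up}
\end{equation}
With Eq.~(\ref{nash2}) this yields $\sqrt Q\le[4\sqrt5+o(1)]R\xi\sqrt{\ln J}$. Since $4\sqrt5<9$, Eq.~(\ref{res1}) follows.

Finally, Eq.~(\ref{nash2}) bounds $\|n\|$ above, and Eq.~(\ref{up}) bounds it below, by absolute multiples of $R\xi^2\sqrt{\ln J}$. Therefore $s^2/\|n\|^2$ is of order $1/\kappa\xi^2=V(\xi)$, and the proof is complete.

\section{Avalanche range under local driving}
\label{local}

Result 1 concerns very rare events. We can reach the events that carry the magnetization by driving the wall locally, as is done in studies of tip-driven interfaces~\cite{tip}. Take $L_y$ odd and let $H$ act only on the mid-plane site $o$ with $x=0$. The demagnetizing field still acts everywhere, so $\sigma=He_o-\mathsf Kh$, where $e_o$ is the indicator of $o$. We ramp $H$ adiabatically from zero.

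Let $v$ be the unique minimizer of $\frac12Q(v)-v_o$ over $v\ge0$. It is characterized by
\begin{equation}
g\equiv\mathsf Kv-e_o\ge0,\qquad v_ig_i=0 .
\label{kkt}
\end{equation}
Write $G=\{v>0\}$.

\emph{Result 2. With probability one, $h/H\to v$. Avalanches keep reaching every site of $G$, and eventually they all stay within one lattice spacing of $G$. Put}
\begin{equation}
r_0=\Big(\frac{8N}{\pi\eta}\Big)^{1/4},\qquad
L_y^*=\Big(\frac{128\,L_x}{\pi\eta}\Big)^{1/3}.
\label{Lstar}
\end{equation}
\emph{There is an absolute constant $C$ with the following properties. If $L_y>L_y^*+C$, then $G$ avoids the surfaces and coincides, up to a bounded distance, with the disk of radius $r_0$ about $o$. If $L_y<L_y^*$, then $G$ comes within a distance $C$ of both surfaces. In all cases it extends along the film to $|x|\ge XL_y-2$.}

The threshold corresponds to $X=(\pi/128)^{1/3}\simeq0.29$, whatever the strength of the disorder.

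To prove convergence, put $w=h-Hv$, so that $\mathsf Kw=-\sigma-Hg$. A sweep that advances a set $B$ raises $Q(w)$ by at most $(2U+5)|B|$, because $\sigma\ge-U$ on $B$ and $Hg\ge0$. While the wall is at rest,
\[
dQ(w)/dH=2\langle v,\sigma\rangle\le2U\sum_iv_i .
\]
Hence $Q(w)\le(2U+5)\sum_i(h_i+Hv_i)$. Almost surely, $U$ grows only like the square root of the logarithm of the heights. As $\mathsf K$ is positive definite, $w=o(H)$.

Let $\lambda=\kappa\sum_iv_i$. Summing $g\ge0$ shows that $\lambda>0$, and Eq.~(\ref{kkt}) shows that the maximum of $v$ is at $o$. A site that is neither in $G$ nor adjacent to it has $g_i=\lambda$. Its stress is $-\lambda H+o(H)$, so it eventually stops for good. The sites of $G$ advance indefinitely. Moreover, raising $H$ affects only $o$, and any other stress increases only when a neighbor flips. Each avalanche triggered by the ramp is therefore a connected set containing $o$.

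It remains to find $G$. The function $\nu=e_o+\Delta v=\lambda-g$ satisfies $0\le\nu\le\lambda$ and $\sum_i\nu_i=1$, and it equals $\lambda$ on $G$. Thus $v$ solves the divisible sandpile problem, in which a unit mass at $o$ spreads over sites of capacity $\lambda$.

We use two facts about this problem on the infinite square lattice (Ref.~\cite{lp}, Lemma 3.2 and Theorem 1.3). First, its solution $v^\lambda$ is the smallest nonnegative function with $e_o+\Delta v^\lambda\le\lambda$. Second, the set of full sites contains the disk of radius $r-c$ and lies in the disk of radius $r+c'$, where $\pi r^2\lambda=1$ and $c,c'$ are absolute constants. Every site that holds mass is in the support of $v^\lambda$ or adjacent to it.

In the film, $\Delta|i-o|^2\le4$, with equality away from the surfaces and from $|x|\simeq L_x/2$. Summation by parts gives
\begin{equation}
\frac{4\lambda}\kappa=4\sum_iv_i\ge\sum_i\nu_i|i-o|^2\ge\frac{r^2}2-O(r).
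\label{second}
\end{equation}
The last step holds because a mass of density at most $\lambda$ has the smallest second moment when it is packed into a disk. Hence $r\le r_0+O(1)$ always.

Suppose that the planar cluster fits strictly inside the film. Then $v=v^\lambda$, since both minimize $\frac12{\cal D}(v)+\lambda\sum_iv_i-v_o$ over $v\ge0$, and this minimizer is unique for $\lambda N>1$. Both steps of Eq.~(\ref{second}) become equalities, and $r=r_0+O(1)$. Because $2r_0=(L_y^{*3}L_y)^{1/4}$, the cluster does fit when $L_y>L_y^*+C$.

Conversely, suppose that $G$, which is symmetric about the mid-plane, stays farther than $C$ from the surfaces. Continue $v$ periodically along $x$, and by zero beyond the surfaces. The continued function dominates $v^\lambda$, so $r\le L_y/2-C+O(1)$. For $C$ large enough the cluster fits and $L_y>2r_0$, which means $L_y>L_y^*$.

Lastly, let $\rho$ be the largest $|x|$ at which $\nu\ne0$. We may assume $\rho<XL_y\le L_x/6$. Then
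\[
2\lambda/\kappa=\sum_i\nu_ix^2\le\rho^2,\qquad1\le\lambda L_y(2\rho+1).
\]
These give $(\rho+\frac12)^3\ge1/\kappa L_y=(XL_y)^3$. As $G$ reaches $|x|=\rho-1$, the proof is complete.

\section{Avalanche lengths in finite runs}
\label{runs}

We return to the uniform field and consider runs whose length is a power of $N$. The idea is that an avalanche must create enough weak sites to keep $F$ from drifting upward. It is akin to the counting behind the $\gamma$ equation of extremal dynamics~\cite{pmb}.

\emph{Result 3. Fix $R$ and $\eta$, and let $N\to\infty$ with}
\begin{equation}
r\equiv\frac{(L_x/L_y)^{1/4}}{\ln N}\ge L_y .
\end{equation}
\emph{There is $c>0$ such that, with probability tending to one, every $N^3$ consecutive avalanches among the first $N^{10}$ include at least $cN^2/\ln^2N$ that extend over more than $r/10$ values of $x$.}

Take $U=6R\sqrt{\ln N}$. With probability $1-O(N^{-5})$, all $|p|$ below the height $N^{12}$ are at most $U$. By Eq.~(\ref{crude}), the run then stays below that height.

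Call an avalanche small if it moves at most $a=rL_y/10$ distinct sites. It suffices to count those that are not small. For a small one, Eq.~(\ref{nash}) gives
\[
s^2\le a\|n\|^2\le s^2/2+ar^2{\cal D}(n).
\]
By Eq.~(\ref{crude}), it lowers the field by $\kappa s\le\epsilon\equiv2\kappa ar^2(4U+5)$. Our choice of $r$ makes
\begin{equation}
a\epsilon=\frac{\eta(4U+5)}{50\ln^4N}\,.
\label{aeps}
\end{equation}

Let $t_i=p(i,h_i)-(\Delta h)_i$ be the field at which site $i$ becomes unstable. The starting field $F_j$ of avalanche $j$ is the least $t_i$. Condition on all past flips and starting fields. This history only requires each current $p(i,h_i)$ to exceed the largest stress it has withstood. The current strengths are therefore independent truncated Gaussians. At values below $U$, their hazard rate is at most $\gamma=(U+R)/R^2$.

Put $q=\lceil11\ln N\rceil$ and $\omega=1/4N\gamma$. Suppose that avalanches $j,\dots,j+k-1$, with $k\le q$, each move at most $a$ sites and lower the field by at most $\epsilon$. They have changed $t_i$ on at most $5qa$ sites, and these sites are known to have $t_i>F_j-q\epsilon$. All other sites are known to have $t_i>F_j$.

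Consider the event that $F_{j+k}\le F_j+\omega$, with a triggering site of strength at most $U$. By a union bound over sites and Eq.~(\ref{aeps}), its conditional probability is at most
\[
\gamma\,(N\omega+5q^2a\epsilon)=\tfrac14+O(1/\ln N)<1/e .
\]
The probability of $q$ such steps in a row is at most $N^{-11}$. With probability tending to one, this happens for no $j\le N^{10}$.

Now cut $N^3$ consecutive avalanches into blocks. A block that begins with avalanche $j$ ends with the first avalanche that either is not small or is followed by a starting field above $F_j+\omega$. We have just shown that no block is longer than $q$.

Let ${\cal N}$ blocks end with an avalanche that is not small. Each of these lowers $F$ by at most $q\epsilon+4U+5\le5U$. Every other complete block raises $F$ by more than $\omega$. By Eq.~(\ref{shape}), the net rise is $O(NU)$. Therefore
\[
\omega\,(N^3/q-1-{\cal N})-5U{\cal N}\le O(NU),
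\]
which gives ${\cal N}\ge cN^2/\ln^2N$ and proves the result.

For $L_y=L_x^\beta$ with $\beta<1/5$, the ratio $r/L_y$ diverges as a power of $N$. Avalanches much longer than the thickness then occur with frequency at least $c/(N\ln^2N)$. A stretched-exponential cutoff at a length of order $L_y$ or less would make them rarer than any power of $N$. Such films are thus not bulk-like, and $\phi\le4/5$. With $\phi=0.95$ they would be bulk-like for every $\beta>0.05$.

\section{Scaling of the effective exponent}
\label{scal}

To reach $\tau$ we now assume the standard scaling theory of depinning~\cite{nf}. We also assume that parallel and one-at-a-time updates share the same scaling. The conclusions of this section are conditional on both assumptions.

If only the most unstable site advances at each step, the order of flips does not depend on $H$ or $\kappa$. It is that of extremal dynamics~\cite{pmb,tgr}. Let $F(t)$ be the lowest threshold after $t$ flips. The recursion $H_e(t)=\max\{H_e(t-1)-\kappa,F(t)\}$ has the solution
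\begin{equation}
H_e(t)=\max_{t'\le t}\,[F(t')-\kappa(t-t')],
\end{equation}
and the maximizing $t'$ is the start of the current avalanche.

Let $H_c$ be the depinning field of the film. A typical flip belongs to a stretch with $F<H_c-\theta$ that has some length $\ell$, height $W$ and size $s_c(\theta)$. Depinning scaling states that
\begin{equation}
\theta\sim W/\ell^2,\qquad s_c\sim W\,V(\ell).
\label{sts}
\end{equation}
The first relation expresses the tilt symmetry, $\nu=1/(2-\zeta)$.

The last time at which $F$ exceeded $H_c-\theta$ lies about $s_c(\theta)$ flips in the past. Hence $H_c-H_e\sim\min_\theta[\theta+\kappa s_c(\theta)]$, and the minimum has $\theta\sim\kappa s_c$. The height $W$ cancels on inserting Eq.~(\ref{sts}), leaving $\kappa\ell^2V(\ell)\sim1$.

The cutoff length is therefore the $\xi$ of Eq.~(\ref{xi}), and $\phi=2/3$ whatever the roughness exponents. For $V=\ell$ or $\ell^2$ this reduces to the force balance of Ref.~\cite{dz}.

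Let $\zeta_d$ be the roughness exponent in space dimension $d$. The published values are $\zeta_2=1.250(5)$~\cite{fbk} and $\zeta_3=0.753(2)$~\cite{rhk}. The relation $\tau_d=2-2/(d-1+\zeta_d)$~\cite{nf} gives $\tau_2\simeq1.11$ and $\tau_3\simeq1.27$. In a film, $W\sim\ell^{\zeta_3}$ for $\ell<L_y$, and $W\sim L_y^{\zeta_3}(\ell/L_y)^{\zeta_2}$ for $\ell>L_y$.

For $X\lesssim1$ the distribution is that of the bulk. Its cutoff is $s_0\sim\xi^{2+\zeta_3}$, or $L^{1.38}$ for an $L\times L$ section, in agreement with the measured exponent $1.4(1)$~\cite{bah}. For $X\gg1$,
\begin{equation}
P(s)\sim\begin{cases}s^{-\tau_3},&s\ll s_\times,\\[2pt]
s_\times^{\tau_2-\tau_3}\,s^{-\tau_2},&s_\times\ll s\ll s_0,\end{cases}
\label{double}
\end{equation}
with $s_\times=L_y^{2+\zeta_3}$ and $s_0=s_\times X^{1+\zeta_2}$. In both regimes $\langle s\rangle\sim\xi^2$.

An effective exponent that is independent of any fitting window is $\tau_{\rm eff}=2-\ln\langle s\rangle/\ln s_0$. For a single power law it tends to $\tau$. For $L_y=L_x^\beta$ and $L_x\to\infty$, Eq.~(\ref{double}) gives
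\begin{equation}
\tau_{\rm eff}=2-\frac2{1+\zeta_2+(1+\zeta_3-\zeta_2)\min(3\beta,1)}\,.
\label{taueff}
\end{equation}
This rises continuously from $\tau_2$ at $\beta=0$, and reaches $\tau_3$ exactly at $\beta=1/3$.

Equation~(\ref{double}) also suggests why Ref.~\cite{dq} found a value near one. A fit dominated by the numerous small avalanches is sensitive to $s_\times$ rather than to $s_0$. Its outcome depends mainly on $1/L_y=L_x^{-1}/A$, which mimics $\phi=1$. Such a fit does not test whether a two-dimensional regime exists at larger sizes.

\section{Discussion and Conclusions}

The single-interface model changes dimension at a thickness of order $(L_x/\eta)^{1/3}$. We have proved this for the far tail of the size distribution under a uniform field, and for the range of avalanches under a local field. In the second case the amplitude is exact as well.

We have not proved $\phi=2/3$ for typical avalanches under a uniform field. There the value rests on the assumptions of Sec.~\ref{scal}, and what is established without them is the one-sided bound of Result 3. Also, the Gaussian tail of Result 1 refers to sizes much larger than $N/\eta$. It does not conflict with the values $\delta\simeq2.4$--$3.5$ fitted near the cutoff in Ref.~\cite{dq}.

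For experiments, the aspect ratio alone does not decide whether a film is two-dimensional. The relevant comparison is between the thickness and $\kappa^{-1/4}$, where $\kappa$ is the demagnetizing field per flipped spin in units of the wall stiffness. In real samples $\kappa$ depends on the shape, and dipolar forces, which the model omits, introduce a further length~\cite{ldz}.

Within the model, Eq.~(\ref{double}) makes a prediction that needs no fit of $\tau$. At fixed $L_x$ and $\eta$, the cutoff should grow as $L_y^{0.50}$ in thin films and as $L_y^{0.69}$ in thick ones, with the change at $X\sim1$. Varying $\eta$ at fixed geometry would test the factor $\eta^{-1/3}$ in Eq.~(\ref{X}) separately.

\end{document}
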